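# An upper bound on vacuum fluctuations and a lower bound on the quark condensate in multi-flavour QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** In QCD with $N_f\ge3$ light flavours, vacuum fluctuations of $\bar qq$ pairs suppress the quark condensate $\Sigma$. The identities underlying resummed Chiral Perturbation Theory set no limit to this effect. They even admit a regime in which $\Sigma$ vanishes while the decay constant $F_0$ and the two-flavour condensate survive. We show that this regime is incompatible with the positivity of the QCD measure. Exact inequalities bound the OZI-violating scalar correlator from above, and force its momentum averages to vanish at least as fast as $\sqrt\Sigma$. A related inequality shows that $F_0\neq0$ implies $\Sigma\neq0$. Unlike the known argument based on Weingarten's inequality, it is renormalisation-group invariant and keeps its force in the continuum limit. Combined with the mass identities, the bounds give a lower limit on the three-flavour Gell-Mann–Oakes–Renner ratio that does not depend on $L_4$, $L_6$ or $F_0$. For $m_s/m=25$, one has $X(3)>0.22$ if the higher-order remainders for momenta below 500 MeV do not exceed 0.1, and $X(3)>0.16$ if they do not exceed 0.3.

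## 1 Introduction

The quark condensate plays two roles in low-energy QCD. It measures the density of small eigenvalues of the Euclidean Dirac operator [1], and it fixes the leading symmetry-breaking term of Chiral Perturbation Theory ($\chi$PT) [2]. Its size in the limit of three massless quarks decides how the expansion in the strange-quark mass should be organised. This size is still less well known than its two-flavour counterpart, so it matters which values QCD allows in principle.

The two condensates differ because of the correlation between strange and non-strange pairs in the vacuum. This correlation violates the OZI rule and reflects the fluctuations of the Dirac spectrum [3,4]. Descotes-Genon, Girlanda and Stern [5] derived two exact non-linear relations between the multi-flavour order parameters and two fluctuation parameters, built from the low-energy constants $L_4$ and $L_6$. In these relations the condensate decreases without limit as the fluctuations grow. They therefore proposed a "limit of large fluctuations", in which the multi-flavour condensate disappears, chiral symmetry stays broken, and the two-flavour condensate is entirely induced by massive $\bar ss$ pairs.

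These relations became the basis of resummed $\chi$PT [6]. In that framework, $\pi\pi$ and $\pi K$ scattering give only an upper limit on the three-flavour Gell-Mann–Oakes–Renner (GOR) ratio, $X(3)\lesssim0.8$ [7]. The two-loop and lattice fits compiled in Ref. [8] range from about 0.4 to 0.7, and the sea-quark dependence has also been studied through the lattice Dirac spectrum [9]. The range admitted on theoretical grounds still extends down to $X(3)=0$ [8]. Positivity of the measure has been used to bound $L_6$ from below [3,4] and to constrain $L_8$ and $L_{10}$ [10]. We know of no corresponding upper bound on the fluctuations.

Three arguments have been raised against chiral symmetry breaking with an exactly vanishing condensate, a possibility put forward by Stern [11]. That of Knecht and de Rafael [12] requires $N_c\to\infty$, where fluctuations are absent. Tanizaki's anomaly argument [13] excludes a condensate that vanishes because of an unbroken discrete axial symmetry, which is not invoked in Ref. [5]. The closest to the present work is that of Kogan, Kovner and Shifman [14], who use Weingarten's inequality [15] between the axial and pseudoscalar correlators. That inequality holds for bare operators. For renormalised ones it reads [10]

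$$|\langle AA\rangle|\le \left[\,m(\mu)/m_{\rm bare}\,\right]^2\langle PP\rangle ,$$

and the prefactor diverges when the cutoff is removed. The argument thus works at any fixed cutoff, but the lower limit it puts on the renormalised condensate tends to zero.

The aim of this article is to complete the relations of Ref. [5] with inequalities that survive the continuum limit. We start from Witten's observation [16] that the chirality-violating part of the quark propagator is a positive operator. Cohen [17] used this property to argue that other chirality-violating correlators must vanish with the condensate. Such a conclusion can fail through rare configurations with large propagators [18]. The new point is that, with three flavours, the moment needed to control these configurations is itself a physical correlation function. It can be described by $\chi$PT at long distances and bounded by perturbation theory at short distances.

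The article is organised as follows. Section 2 introduces the local condensate and states the assumptions. Section 3 derives two inequalities between order and fluctuation parameters, and Sec. 4 turns the first into a lower bound on $X(3)$. Section 5 shows that the decay constant must vanish with the condensate. Sections 6 and 7 draw the consequences for the limit of large fluctuations and for two flavours. Two appendices follow the conclusion.

## 2 The local quark condensate

### 2.1 Positivity

We consider Euclidean QCD at zero vacuum angle, with $N_f\ge3$ flavours of common mass $m>0$. Three of them are called $u,d,s$. The theory is regularised on a periodic lattice of spacing $a$ and volume $V$, with a Dirac operator that preserves chiral symmetry [19]. The measure on gluon configurations, determinant included, is positive and translation invariant.

Let $S$ be the quark propagator in a given configuration, and $P_\pm=(1\pm\gamma_5)/2$. As recalled in App. A, the chiral blocks of $S$ satisfy

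$$S_\pm\equiv P_\pm SP_\pm\ge0,\qquad S_o\equiv P_+SP_-=-(P_-SP_+)^\dagger .\tag{1}$$

The local condensate is therefore non-negative in every configuration:

$$\sigma(x)={\rm tr}\,S(x,x)=\sigma_+(x)+\sigma_-(x),\qquad \sigma_\pm(x)={\rm tr}\,S_\pm(x,x)\ge0 .\tag{2}$$

Fields of different flavours cannot be contracted with each other. Hence

$$\begin{aligned}\langle\sigma(x)\rangle&=-\langle\bar uu\rangle\equiv\Sigma,\\ \langle\sigma(x)\sigma(y)\rangle&=\langle\bar uu(x)\,\bar dd(y)\rangle,\\ \langle\sigma(x)\sigma(y)\sigma(z)\rangle&=-\langle\bar uu(x)\,\bar dd(y)\,\bar ss(z)\rangle .\end{aligned}\tag{3}$$

The last line is where $N_f\ge3$ is needed.

### 2.2 Chiral and continuum limits

The limits are taken in the order $V\to\infty$, $m\to0$, $a\to0$, after which $\Sigma$ is the multi-flavour condensate $\Sigma(N_f)$. All scalar and pseudoscalar densities share one renormalisation factor $Z_S$, and the non-singlet currents share a finite factor $Z_V$. Statements about the continuum theory rely on two standard properties of QCD, which we take as given.

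**(A)** The smeared correlators of renormalised densities and currents used below have finite limits, and the limiting theory is Euclidean invariant and reflection positive [20].

**(B)** The short-distance behaviour of these correlators follows from the operator product expansion and asymptotic freedom.

Appendix A explains why these particular correlators need no additive renormalisation. Neither the large-$N_c$ expansion nor the paramagnetic inequalities conjectured in Refs. [3,5] will be assumed.

## 3 Inequalities between order and fluctuation parameters

### 3.1 Low-energy form

With $\delta\sigma=\sigma-\Sigma$, define the connected OZI-violating correlators

$$\begin{aligned}C(p)&=\int_x e^{-ipx}\langle\delta\sigma(x)\,\delta\sigma(0)\rangle,\\ W(p,q)&=\int_{x,y}e^{-ipx-iqy}\langle\delta\sigma(x)\,\delta\sigma(y)\,\delta\sigma(0)\rangle .\end{aligned}\tag{4}$$

At zero momentum, $C$ is the derivative of the $u$-quark condensate with respect to the mass of another flavour. It is thus the source of the induced condensate. Translation invariance gives $C(p)=\langle|\widetilde{\delta\sigma}(p)|^2\rangle/V\ge0$, where the tilde denotes the Fourier transform.

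Choose a momentum scale $Q<\pi/a$, and let $\mathcal N$ be the number of lattice momenta with $|p|<Q$. We introduce the averages

$$C_Q=\frac1{\mathcal N}\sum_{|p|<Q}C(p),\qquad W_Q=\frac1{\mathcal N^2}\sum_{|p|,|q|<Q}W(p,q),\tag{5}$$

and the volume $\Omega=V/\mathcal N$, which tends to $32\pi^2/Q^4$ for $V\to\infty$.

Consider the long-wavelength part of the fluctuation at the origin,

$$\hat\sigma=\frac1V\sum_{|p|<Q}\widetilde{\delta\sigma}(p).$$

It is real and has zero mean. Writing $\sigma(0)=\Sigma+\delta\sigma(0)$, one finds

$$\langle\sigma(0)\hat\sigma\rangle=\langle\hat\sigma^2\rangle=\frac{C_Q}\Omega,\qquad \langle\sigma(0)\hat\sigma^2\rangle=\frac{\Sigma\, C_Q}\Omega+\frac{W_Q}{\Omega^2}.\tag{6}$$

Since $\sigma(0)\ge0$, it may be included in the measure, a device known in probability theory as size biasing. The Cauchy–Schwarz inequality for the new measure is

$$\langle\sigma(0)\hat\sigma\rangle^2\le\langle\sigma(0)\rangle\,\langle\sigma(0)\hat\sigma^2\rangle .\tag{7}$$

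Inserting Eq. (6), we obtain the first result:

$$\boxed{\;C_Q^2\;\le\;\Omega\,\Sigma^2\,C_Q+\Sigma\,W_Q\;}\tag{8}$$

This relation calls for three comments.

*i)* It is exact for every $a$, $V$, $m$ and $N_c$. Each term contains four densities, so $Z_S$ cancels. It therefore holds unchanged for the renormalised quantities of the massless continuum theory.

*ii)* Its right-hand side vanishes with $\Sigma$. A small condensate can coexist with a sizeable $C_Q$ only if the three-point function grows like $C_Q^2/\Sigma$.

*iii)* The coefficient of $\Sigma W_Q$ cannot be lowered using only the positivity of $\sigma$. Let $\sigma$ consist of point-like lumps of weight $h$, placed independently with density $\nu$. Then $\Sigma=h\nu$, $C_Q=h^2\nu$ and $W_Q=h^3\nu$. The ratio of the two sides of Eq. (8) is $1/(1+\nu\Omega)$, which tends to 1 for dilute lumps.

### 3.2 Short-distance form

Equation (8) leaves open the possibility of an arbitrarily large third moment. We now show that asymptotic freedom removes it.

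Let $\varphi\ge0$ be a smooth function of unit integral, spherically symmetric about the point $(\vec0,2\ell)$ and supported within a distance $\ell$ of it. Let $\bar\varphi$ be its mirror image under $x_4\to-x_4$. We define

$$\Phi_{ij}=\int\varphi\;\bar q_iP_+q_j,\qquad \bar\Phi_{ij}=\int\bar\varphi\;\bar q_iP_-q_j,\tag{9}$$

and write $\sigma[\varphi]=\int\varphi\,\sigma$.

For a single flavour $f$ in a fixed gluon configuration, the product $\Phi_{ff}\bar\Phi_{ff}$ has two contractions. By Eq. (1) both are non-negative, and their sum is

$$T=\alpha+t,\qquad \alpha=\sigma_+[\varphi]\,\sigma_-[\bar\varphi],\qquad t=\|\varphi^{1/2}S_o\,\bar\varphi^{1/2}\|^2 .\tag{10}$$

Here $\|\cdot\|$ is the Hilbert–Schmidt norm. The third moment of $T$ is again a physical correlator. We use it to define a quantity $\Sigma_\ell$ with the dimension of a condensate:

$$\left(\frac{\Sigma_\ell}2\right)^6\equiv\langle T^3\rangle=\Big\langle\prod_{f=u,d,s}\Phi_{ff}\,\bar\Phi_{ff}\Big\rangle .\tag{11}$$

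This correlator does not vanish in massless perturbation theory, so by (B) it is calculable for small $\ell$. For free massless quarks, $\alpha=0$ and

$$t=\int_{x,y}\varphi(x)\,\bar\varphi(y)\,\frac{N_c}{2\pi^4|x-y|^6}.$$

Since $|x-y|\ge2\ell$, we have

$$\Sigma_\ell\le\sqrt{\frac{N_c}{32}}\;\frac{K(\ell)}{\pi^2\ell^3}\,\big[1+O(\alpha_s(1/\ell))\big],\qquad K(\ell)=\frac{m(1/\ell)}{m(\mu)} .\tag{12}$$

The ratio of running masses $K$ converts densities renormalised at the scale $1/\ell$ to the scale $\mu$.

The operator $O=\Phi_{uu}\Phi_{dd}\Phi_{ss}$ is supported at positive times, and its reflection is $\bar O=\bar\Phi_{uu}\bar\Phi_{dd}\bar\Phi_{ss}$. Reflection positivity applied to $O-\langle O\rangle$ gives

$$|\langle O\rangle|^2=|\langle\bar O\rangle|^2\le\langle\bar OO\rangle=(\Sigma_\ell/2)^6 .$$

Now $\langle O\rangle=-\langle\sigma_+[\varphi]^3\rangle$. Likewise $\langle\bar O\rangle=-\langle\sigma_-[\varphi]^3\rangle$, because $\bar\varphi$ is a translate of $\varphi$. By convexity of the cube,

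$$\langle\sigma[\varphi]^3\rangle\le4\,\langle\sigma_+[\varphi]^3+\sigma_-[\varphi]^3\rangle\le\Sigma_\ell^3 .\tag{13}$$

The Cauchy–Schwarz inequality then yields $\langle\sigma[\varphi]^2\rangle^2\le\Sigma\,\Sigma_\ell^3$. On the other hand,

$$\langle\sigma[\varphi]^2\rangle=\Sigma^2+\frac1V\sum_p|\tilde\varphi(p)|^2\,C(p).$$

Every term of the sum is non-negative, and $|\tilde\varphi(p)|\ge\cos Q\ell$ for $|p|<Q<\pi/(2\ell)$. Keeping only these momenta gives the second result:

$$\boxed{\;\Sigma^2+\cos^2(Q\ell)\,\frac{C_Q}{\Omega}\;\le\;\Sigma^{1/2}\,\Sigma_\ell^{3/2}\;}\tag{14}$$

The fluctuations are thus bounded by the square root of the condensate, with a coefficient fixed by short-distance QCD. No chiral expansion has been used so far.

## 4 Lower bound on the three-flavour condensate

### 4.1 Mass and decay constant identities

We now set $N_f=3$. The quantities $\Sigma=F_0^2B_0$, $C_Q$ and $W_Q$ refer to the chiral limit. The symbols $m$ and $m_s=rm$ denote the physical quark masses, and the meson masses and decay constants are the physical ones. As in Ref. [5], we use

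$$X\equiv X(3)=\frac{2m\Sigma}{F_\pi^2M_\pi^2},\qquad Z=\frac{F_0^2}{F_\pi^2},\qquad Y=\frac XZ=\frac{2mB_0}{M_\pi^2}.\tag{15}$$

The two relations derived in Sec. 4 of that article are

$$X=1-\epsilon-d-\tfrac14\rho\,Y^2,\qquad Z=1-\eta-e-\tfrac14\lambda\,Y .\tag{16}$$

The remainders $d$ and $e$ collect all contributions from next-to-next-to-leading order (NNLO) onwards. The other quantities are

$$\epsilon=\frac{2}{r^2-1}\left(\frac{2F_K^2M_K^2}{F_\pi^2M_\pi^2}-1-r\right),\qquad \eta=\frac2{r-1}\left(\frac{F_K^2}{F_\pi^2}-1\right),$$

$$\rho=64(r+2)\frac{M_\pi^2}{F_\pi^2}\,(L_6-L_6^{\rm crit}),\qquad \lambda=32(r+2)\frac{M_\pi^2}{F_\pi^2}\,(L_4-L_4^{\rm crit}).\tag{17}$$

The critical values are known combinations of chiral logarithms. We need only

$$L_6^{\rm crit}=\frac1{512\pi^2}\left(\log\frac{M_K^2}{\mu^2}+\frac29\log\frac{M_\eta^2}{\mu^2}\right)-\frac{rL}{16(r+2)(r-1)},\tag{18}$$

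where $32\pi^2L=3\log(M_K^2/M_\pi^2)+\log(M_\eta^2/M_K^2)$.

### 4.2 A third relation

At $O(p^4)$ the averaged correlators are (App. B)

$$C_Q^{(4)}=32B_0^2L_6(\mu)+\frac{11B_0^2}{144\pi^2}\left(\frac32-\log\frac{Q^2}{\mu^2}\right),\qquad W_Q^{(4)}=\frac{5B_0^3}{81\pi^2Q^2}.\tag{19}$$

Following the method of Refs. [5,6], we keep all higher orders in two remainders $\delta$ and $\omega$. They are defined by the identities

$$\zeta\equiv\frac{2(r+2)m^2C_Q}{F_\pi^2M_\pi^2}=\tfrac14\rho Y^2+c\,Y^2-\delta,\qquad \frac{(r+2)^2m^3W_Q}{F_\pi^2M_\pi^2}=w\,Y^3+\omega .\tag{20}$$

The one-loop coefficients follow from Eqs. (17)–(19):

$$\begin{aligned}c&=\frac{M_\pi^2}{F_\pi^2}\left\{\frac{r+2}{32\pi^2}\left[\log\frac{M_K^2}{Q^2}+\frac29\log\frac{M_\eta^2}{Q^2}+\frac{11}6\right]-\frac{rL}{r-1}\right\},\\ w&=\frac{5(r+2)^2M_\pi^4}{648\pi^2F_\pi^2Q^2}.\end{aligned}\tag{21}$$

For $Q\sim M_K$, both $\delta$ and $\omega$ are of the same chiral order as $d$. The normalisation is such that the $O(p^6)$ operator $({\rm tr}\,\chi_+)^3$ contributes the same amount to $\omega$ as to the relative NNLO correction to $F_\pi^2M_\pi^2$.

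Multiplying Eq. (8) by $[2(r+2)m^2/(F_\pi^2M_\pi^2)]^2$ gives

$$\zeta^2-bX^2\zeta\le2X(wY^3+\omega),\qquad b=16\pi^2(r+2)\frac{F_\pi^2M_\pi^2}{Q^4}.\tag{22}$$

The first of Eqs. (16) eliminates $L_6$:

$$\zeta=\zeta_0+cY^2,\qquad \zeta_0=1-\epsilon-d-\delta-X .\tag{23}$$

The unknown $Y$ can be eliminated as well, provided that

$$b\,c^3\ge w^2 .\tag{24}$$

This condition involves only $r$, $Q$ and measured quantities, and it implies $c>0$. Suppose first that $\zeta_0\ge bX^2$. Then

$$\begin{aligned}\zeta^2-bX^2\zeta&=\zeta_0(\zeta_0-bX^2)+cY^2(2\zeta_0-bX^2)+c^2Y^4\\ &\ge\zeta_0(\zeta_0-bX^2)+bc\,X^2Y^2+c^2Y^4\\ &\ge\zeta_0(\zeta_0-bX^2)+2wXY^3 .\end{aligned}$$

The last step uses the inequality of arithmetic and geometric means, together with Eq. (24). Comparison with Eq. (22) gives $\zeta_0(\zeta_0-bX^2)\le2X\omega$. Solving for $\zeta_0$, with $\omega_+=\max(\omega,0)$, we arrive at

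$$\boxed{\;1-\epsilon-d-\delta\;\le\;X+\frac{bX^2}2+\sqrt{\frac{b^2X^4}4+2\,\omega_+X}\;}\tag{25}$$

In the remaining case $\zeta_0<bX^2$, this inequality is immediate.

Equation (25) has the same status as Eqs. (16): it is exact, and the higher orders enter only through remainders. It contains neither $L_4$, nor $L_6$, nor $F_0$. Its right-hand side increases with $X$ and vanishes at $X=0$.

Suppose now that $d+\delta\le\tau$ and $\omega\le\tau$, for some tolerance $0\le\tau<1-\epsilon$. Then $X\ge X_{\min}$, where $X_{\min}$ is the unique root in the interval $(0,\kappa)$ of

$$(\kappa-X)^2=bX^2(\kappa-X)+2\tau X,\qquad \kappa=1-\epsilon-\tau .\tag{26}$$

Table 1 gives some values. Condition (24) holds in each row.

**Table 1.** Coefficients and lower bound on $X(3)$, the latter rounded down. The inputs are $r=25$, $F_\pi=92.4$ MeV, $F_K/F_\pi=1.19$ and $M_{\pi,K,\eta}=139.6,\ 496,\ 548$ MeV, so that $\epsilon=0.031$.

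| $Q$ (GeV) | $b$ | $c$ | $w$ | $X_{\min}$, $\tau=0.1$ | $X_{\min}$, $\tau=0.2$ | $X_{\min}$, $\tau=0.3$ |
|---|---|---|---|---|---|---|
| 0.5 | 11.35 | 0.304 | 0.101 | 0.22 | 0.19 | 0.16 |
| 0.6 | 5.47 | 0.217 | 0.070 | 0.29 | 0.24 | 0.19 |
| 0.7 | 2.95 | 0.143 | 0.052 | 0.35 | 0.28 | 0.22 |

Like all numerical results of resummed $\chi$PT, these values are conditional on the size of the remainders, which we have not computed. The customary estimate for a NNLO remainder is 0.1 [6]. There are two reasons to allow for more here. The remainder $\delta$ grows with $Q$, and $\omega$ receives a contribution from the contact term $\det\chi$, which does not affect the meson masses. At $Q=0.5$ GeV, however, tripling the tolerance lowers the bound by less than a third.

The bounds lie below the fitted values quoted in Sec. 1 and are consistent with them. They require no scattering data and no information on the fluctuation parameters.

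### 4.3 The plane of fluctuation parameters

Reference [5] absorbs $d$ and $e$ into rescaled variables:

$$x=\frac X{1-\epsilon-d},\quad z=\frac Z{1-\eta-e},\quad y=\frac xz,\quad (u,v)=\frac{1-\epsilon-d}{(1-\eta-e)^2}\,(\lambda,\rho).$$

The rescaling factors are taken to be positive, as they are there. Equations (16) become

$$u=\frac{4z(1-z)}x,\qquad v=\frac{4z^2(1-x)}{x^2}.\tag{27}$$

The constraints studied in Ref. [5] bound $u$ and $v$ from below and leave an unbounded domain. Let $x_{\min}=X_{\min}/(1-\epsilon-d)$, which is less than 1 for the remainders of interest. Equation (27) then gives

$$u\le\frac1{x_{\min}},\qquad v\le4z^2\,\frac{1-x_{\min}}{x_{\min}^2}.\tag{28}$$

Since $u\ge0$ is equivalent to $z\le1$, the allowed part of the quadrant $u,v\ge0$ is now bounded. Both $L_4$ and $L_6$ acquire upper limits.

## 5 The case of a vanishing condensate

We return to a general $N_f\ge3$ and ask whether Goldstone bosons can exist when $\Sigma=0$. The chiral expansion plays no role in this section.

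A direct comparison of current and density correlators would reintroduce a power of $Z_S$. We avoid it by generating one current from two densities. Define

$$J^+_\mu=\bar d\gamma_\mu P_+u,\qquad J^-_\mu=\bar u\gamma_\mu P_-d,\qquad J^\pm[g]=\int g_\mu J_\mu^\pm ,$$

where $g_\mu$ is a real smooth function of compact support, vanishing near the origin. With $\hat g=g_\mu\gamma_\mu$, the left–right correlator is [16]

$$\Pi\equiv-\langle J^-[g]\,J^+[g]\rangle=\langle R\rangle,\qquad R=\|S_-^{1/2}\,\hat g\,S_+^{1/2}\|^2 .\tag{29}$$

Consider next the three-point function

$$G\equiv\langle\Phi_{us}\,\bar\Phi_{sd}\,J^+[g]\rangle=-\big\langle{\rm Tr}\,[\varphi\,S_o\,\bar\varphi\,S_-\,\hat g\,S_+]\big\rangle .\tag{30}$$

It has a single contraction, because its three flavours are distinct. The trace is that of the product of the four operators

$$\varphi^{1/2}S_o\bar\varphi^{1/2},\qquad \bar\varphi^{1/2}S_-^{1/2},\qquad S_-^{1/2}\hat gS_+^{1/2},\qquad S_+^{1/2}\varphi^{1/2}.$$

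Their squared Hilbert–Schmidt norms are $t$, $\sigma_-[\bar\varphi]$, $R$ and $\sigma_+[\varphi]$. The modulus of the trace is therefore at most $\sqrt{R\,t\,\alpha}$, and the Cauchy–Schwarz inequality gives

$$|G|^2\le\Pi\,\langle t\,\alpha\rangle .\tag{31}$$

Both $t$ and $\alpha$ are at most $T$, so $t\alpha\le\alpha^{1/5}T^{9/5}$. Hölder's inequality with exponents $5/2$ and $5/3$ yields

$$\langle t\,\alpha\rangle\le\langle\alpha^{1/2}\rangle^{2/5}\,\langle T^3\rangle^{3/5}.\tag{32}$$

Finally, $2\alpha^{1/2}\le\sigma_+[\varphi]+\sigma_-[\bar\varphi]$ implies $\langle\alpha^{1/2}\rangle\le\Sigma/2$. With Eq. (11) we obtain

$$\boxed{\;16\,|G|^2\;\le\;\Pi\;\Sigma^{2/5}\,\Sigma_\ell^{18/5}\;}\tag{33}$$

This inequality is exact on every lattice. Both sides renormalise with the same factor $Z_V^2Z_S^4$, so it holds in the massless continuum theory.

It remains to relate $G$ to the decay constant. As $x,y\to0$, the most singular term in the product of the two densities comes from contracting the strange quarks. It has the form

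$$\bar uP_+s(x)\;\bar sP_-d(y)\;\simeq\;K^2(|x-y|)\,\frac{(x-y)_\mu}{2\pi^2|x-y|^4}\;J^-_\mu(0).\tag{34}$$

No other operator of dimension three or less has the required chiral quantum numbers. The kernel multiplying $K^2$ is harmonic. Its average over $\varphi$ and $\bar\varphi$ thus equals its value for the separation $4\ell$ between their centres. For $\ell\to0$ at fixed $g$,

$$G=\frac{K^2(\ell)}{128\pi^2\ell^3}\,\big[\,j+o(1)\big],\qquad j=\langle J_4^-(0)\,J^+[g]\rangle .\tag{35}$$

If $F_0\ne0$, the spectral representation of $\langle J^-_\mu(0)J^+_\nu(y)\rangle$ contains a massless pole. The pole gives a term proportional to $F_0^2\,\partial_\mu\partial_\nu\,y^{-2}$, which dominates at large $y$. We can therefore choose $g$ such that $j\ne0$, and then $\ell$ so small that $G\neq0$. Since $\Pi$ and $\Sigma_\ell$ are finite, Eq. (33) requires $\Sigma>0$. Given (A) and (B), we have shown that

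$$F_0\ne0\quad\Longrightarrow\quad\Sigma(N_f)>0,\qquad N_f\ge3 .\tag{36}$$

Inserting Eqs. (12) and (35) into Eq. (33) makes the bound explicit:

$$\Sigma\;\ge\;[1+o(1)]\;\frac{\pi^8\,K(\ell)\,\ell^{12}}{\sqrt{32}\,N_c^{9/2}}\left(\frac{|j|^2}{\Pi}\right)^{5/2}.\tag{37}$$

Apart from short-distance factors, the right-hand side involves only the left–right current correlator. It is numerically very small for perturbative values of $\ell$. It is nevertheless strictly positive and independent of the cutoff, which is the property missing from the argument of Ref. [14].

## 6 The limit of large fluctuations

In Sec. 8.2 of Ref. [5], this limit is defined by $y\to0$ at fixed $z$, $r$, meson masses and decay constants. Then $X$ and $Y$ tend to zero, while $u$ and $v$ diverge. Equation (23) gives

$$\zeta-(1-\epsilon-d-\delta)\to0 .\tag{38}$$

Equation (22) leaves two possibilities. Either $1-\epsilon-d-\delta$ tends to zero, or $\omega$ is unbounded. Small remainders are excluded in both cases. The instability caused by the fluctuations and the convergence of the higher orders, treated as separate questions in Ref. [5], are thus linked by positivity.

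The short-distance inequality settles which possibility occurs. In GOR units, Eq. (14) implies

$$0\le\zeta\le\frac{b}{\cos^2(Q\ell)}\;X^{1/2}X_\ell^{3/2},\qquad X_\ell=\frac{2m\Sigma_\ell}{F_\pi^2M_\pi^2}.\tag{39}$$

Suppose that $X_\ell$ stays bounded for some fixed $\ell$. By Eq. (12), this holds if the renormalised quark mass stays bounded and perturbation theory remains valid at that distance. Then $\zeta\to0$, so that

$$d+\delta\to1-\epsilon\qquad\text{for every }Q\text{ with }0<Q<\pi/(2\ell).\tag{40}$$

If $d$ remains small, the higher orders must therefore cancel the entire $O(p^4)$ value of $C_Q$, however small $Q$ is chosen. In other words, the range of momenta in which the effective Lagrangian describes the OZI-violating correlator shrinks to zero.

The end point of the limit, with $\Sigma=0$ and $F_0\neq0$, is excluded by Eq. (36), without any assumption on remainders.

## 7 Two-flavour order parameters

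The two-flavour condensate $\Sigma(2)$ is defined by $m\to0$ at physical $m_s$. Its GOR ratio obeys the identity [5]

$$X(2)\,(1-\bar d_\pi)=\frac r{r+2}\,\big[1-\epsilon-d-fY^2\big]+\frac{2X}{r+2},\tag{41}$$

where $\bar d_\pi$ is a NNLO remainder and $f\simeq0.05$ is a combination of chiral logarithms. For $f\ge0$, $\bar d_\pi<1$ and $X(2)>0$, the assumptions of Sec. 4 give

$$\frac{\Sigma(3)}{\Sigma(2)}\;\ge\;(1-\bar d_\pi)\,\frac{(r+2)\,x_{\min}}{r+2x_{\min}} .\tag{42}$$

Massive $\bar ss$ pairs can thus induce a large part of the two-flavour condensate, but not all of it.

The argument of Sec. 5 also extends to this chiral limit, at the price of one further assumption. The strange propagator enters Eq. (30) only through $S_o$. Equation (31) therefore holds with $t$ replaced by its value $t_s$ at the mass $m_s$. Hölder's inequality with exponents $3$, $9/2$ and $9/4$, applied to $t_s\cdot\alpha^{1/9}\cdot\alpha^{8/9}$, gives

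$$|G|^2\le\Pi\;\langle t_s^3\rangle^{1/3}\left(\frac{\Sigma(2)}2\right)^{2/9}\langle T^2\rangle^{4/9}.\tag{43}$$

Here $\langle T^2\rangle=\langle\Phi_{uu}\bar\Phi_{uu}\Phi_{dd}\bar\Phi_{dd}\rangle$, and the renormalisation factors again cancel.

The moment $\langle t_s^3\rangle$ is a correlator of non-singlet densities of massive valence copies of the strange quark, of the kind used in Ref. [21]. If (A) is extended to it, then $F(2)\ne0$ implies $\Sigma(2)>0$. This conclusion is only qualitative, unlike the estimate $X(2)\sim1$ of Ref. [5]. In exchange, it needs neither a lower bound on $r$ nor an expansion in $m_s$.

## 8 Conclusion

*i)* For $N_f\ge3$, the condensate and the OZI-violating scalar correlators are the first three cumulants of a non-negative random field. They obey the exact, renormalisation-group invariant inequality (8).

*ii)* Reflection positivity bounds the third moment by a correlator calculable at short distances. The averaged fluctuations must then vanish at least as fast as the square root of the condensate, Eq. (14).

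*iii)* The two relations of Ref. [5] are supplemented by a third, Eq. (25). For remainders of moderate size, it gives a lower bound on $X(3)$ and upper bounds on both fluctuation parameters. A suppression of $\Sigma(3)$ by a factor of two relative to $\Sigma(2)$ remains allowed, so the case for resummation is unaffected.

*iv)* In continuum QCD with at least three massless flavours, a non-zero decay constant requires a non-zero quark condensate. This holds at finite $N_c$ and without assumptions on discrete symmetries. It rules out the end point of the limit of large fluctuations.

*v)* The numerical bounds of Table 1 depend on the two new remainders $\delta$ and $\omega$. Both are defined by Euclidean correlators at low momenta. A two-loop calculation, or a lattice evaluation of $C_Q$ and $W_Q$, would allow the tolerance $\tau$ to be replaced by actual values.

## Appendix A: Regularisation and contact terms

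Let $D$ be a Ginsparg–Wilson operator [19], with $D^\dagger=\gamma_5D\gamma_5$ and $D+D^\dagger=aD^\dagger D$. It is normal, and its eigenvalues $\xi$ lie on the circle $|1-a\xi|=1$. The massive operator is $D_m=(1-am/2)D+m$, with $0<am<2$. Non-real eigenvalues come in conjugate pairs, while $\xi=0$ and $\xi=2/a$ contribute factors $m$ and $2/a$ to the determinant. Hence $\det D_m>0$.

Bilinears built with the field $(1-aD/2)q$ form exact chiral multiplets. Their contractions involve

$$S=(1-aD/2)\,D_m^{-1}.$$

The eigenvalues of $S$ are $(i\lambda+m)^{-1}$, where $i\lambda=\xi/(1-a\xi/2)$ is imaginary, and zero for $\xi=2/a$. The Hermitian part of $S$ therefore has eigenvalues $m/(\lambda^2+m^2)$ or zero. Since $S^\dagger=\gamma_5S\gamma_5$, this Hermitian part equals $S_++S_-$, and $(P_+SP_-)^\dagger=-P_-SP_+$. This proves Eq. (1).

The smeared correlators include coincident points, where a subtraction could spoil positivity. In the massless theory, chiral symmetry restricts the possible singularities as follows.

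*i)* The products $\bar uu\,\bar dd$ and $J^-J^+$ contain no chiral singlet. Their expansions start with operators of dimension six, whose coefficients are logarithmic. For $N_f=3$ the first product can also produce a quark bilinear. Its coefficient is at most of order $|x|^{-3}$ up to logarithms, and is integrable.

*ii)* The product of three densities of distinct flavours contains a singlet only for $N_f=3$, namely the 't Hooft determinant. Its mixing with the identity violates $U(1)_A$ and vanishes to all orders of perturbation theory. For $N_c=3$, the small-instanton factor $(|x|\Lambda)^9$ compensates the canonical behaviour $|x|^{-9}$.

*iii)* The only products with a perturbative power singularity are $\Phi_{ff}\bar\Phi_{ff}$ and $\Phi_{us}\bar\Phi_{sd}$. Their factors are kept at least a distance $2\ell$ apart.

The standard short-distance analysis thus calls for no additive counterterm in assumption (A).

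## Appendix B: OZI-violating correlators at one loop

Introduce diagonal scalar sources $m_i(x)$. The derivatives of the generating functional $\log\mathcal Z$ with respect to sources of distinct flavours are the cumulants of $\sigma$. At $O(p^4)$, the terms that mix flavours are [2]

$$\log\mathcal Z\supset16B_0^2L_6\int\Big(\sum_im_i\Big)^2-\frac12{\rm Tr}\log\Big(-\partial^2+\sum_im_i\,H_i\Big).\tag{44}$$

The matrix $H_i$ equals $B_0$ on the two real fields of each off-diagonal meson containing the flavour $i$. On the neutral mesons it equals $2B_0\,e_ie_i^T$, with $e_i\cdot e_j=\delta_{ij}-1/N_f$. It follows that

$${\rm tr}\,H_1H_2=2B_0^2\left(1+\frac2{N_f^2}\right),\qquad {\rm tr}\,H_1H_2H_3=-\frac{8B_0^3}{N_f^3}.$$

Expanding the logarithm and using the subtraction scheme of Ref. [2], we find

$$\begin{aligned}C(p)&=32B_0^2L_6(\mu)+\frac{B_0^2}{16\pi^2}\left(1+\frac2{N_f^2}\right)\left(1-\log\frac{p^2}{\mu^2}\right),\\ W(p,q)&=\frac{8B_0^3}{N_f^3}\int\frac{d^4k}{(2\pi)^4}\,\frac1{k^2\,(k+p)^2\,(k-q)^2}.\end{aligned}\tag{45}$$

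For $N_f=3$, the scale dependence of the logarithm cancels that of $L_6$, for which $\Gamma_6=11/144$. The average of $\log p^2$ over the ball $|p|<Q$ is $\log Q^2-1/2$, which gives $C_Q^{(4)}$.

In four dimensions, the angular average of $(k+p)^{-2}$ is $1/\max(k^2,p^2)$. Its average over the ball is therefore $(2Q^2-k^2)/Q^4$ for $k^2<Q^2$, and $1/k^2$ otherwise. Setting $s=k^2/Q^2$,

$$W_Q^{(4)}=\frac{8B_0^3}{N_f^3}\,\frac1{16\pi^2Q^2}\left[\int_0^1(2-s)^2\,ds+\int_1^\infty\frac{ds}{s^2}\right]=\frac{5B_0^3}{3\pi^2N_f^3Q^2}.\tag{46}$$

For $N_f=3$ these results reduce to Eq. (19).
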